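\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\lap}{{\bigtriangleup}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Comparison lemma}

\title{Exact angle deficit \& limiting curvature\\of cosmic strings in non-linear non-local gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The form factor $\exp(-\Box\ell^2)$ is known to smooth the conical singularity of a cosmic string in the weak-field approximation. We remove this approximation. For parallel, infinitely thin strings on a product spacetime, the full field equations of infinite-derivative gravity reduce to one condition: the Gauss curvature of the transverse surface is a sum of heat kernels of that same surface. For total tension $4G\mu<1$ we prove that every multi-cone geometry of General Relativity has exactly one smooth, geodesically complete counterpart, and that there are no other solutions with an open transverse surface. The asymptotic angle deficit is exactly $8\pi G\mu$, and the Gauss curvature never exceeds $1/\ell^2$, whatever the number, tensions and positions of the strings. For a single string the linearized angle deficit is a lower bound for the exact one at every radius. A cigar-shaped solution exists at $4G\mu=1$, and no open solution exists beyond this value.
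\end{abstract}

\section{Introduction}

Cosmic strings are line-like defects that phase transitions in the early Universe may have left behind \cite{Kibble}. In General Relativity a straight string of tension $\mu$ turns the transverse plane into a cone with angle deficit $8\pi G\mu$ \cite{Vilenkin}, and parallel strings remain at rest at arbitrary positions \cite{DJH,Letelier}. Each tip carries a curvature singularity, which is too strong even for the standard theory of distributional metrics \cite{GT}.

Infinite-derivative gravity \cite{Tomboulis,Modesto,BGKM} aims to remove such singularities by means of a form factor with a length scale $\ell$. In the linearized theory it does so. Boos, Frolov \& Zelnikov \cite{BFZ} found a regular string metric, and Boos \cite{Boos} obtained the angle deficit at radius $r$,
\begin{align}
\label{eq:lin}
\delta\varphi_\text{lin}(r) = 8\pi G\mu\left[1-\frac{\sqrt{\pi}\,\ell}{r}\,\text{erf}\left(\frac{r}{2\ell}\right)\right] ,
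\end{align}
together with the field of a slowly spinning string; see also Ref.~\cite{KM}. These results hold to first order in $G\mu$, and Ref.~\cite{Boos} leaves the non-linear problem open.

Exact solutions of the full theory are rare. As Kol\'a\v{r}, M\'alek \& Mazumdar \cite{KMM} point out, the known ones rely on making the equations either local or linear. Waves generated by null sources are of the second kind \cite{Kilicarslan,KMM,Lousto}, and in Ref.~\cite{KMM} they are expressed through the heat kernel of a fixed surface of constant curvature. Singular vacuum solutions of General Relativity survive in many models \cite{LMR}. The regular black holes of Ref.~\cite{BCHM} solve a different non-local theory, and are vacuum solutions inherited from its local part. A further approach inserts a source smeared in flat space into Einstein's equations \cite{MMN}, which does not solve the equations of the action.

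This leaves three questions. Does a string remain smooth once all non-linear terms are kept? Is the solution unique? And what happens at large tension? We answer them for static strings, where the problem stays both non-local and non-linear. To our knowledge neither the reduction nor the solutions below have appeared before. Our tools are classical: heat kernel estimates \cite{LY,CY}, symmetrization in the manner of Talenti and Bandle \cite{Talenti,Bandle}, an isoperimetric inequality of Topping \cite{Topping}, and the Leray--Schauder degree \cite{LS,KZ}.

\section{Parallel strings in the full theory}

We set $c=1$ and couple $N$ Nambu--Goto strings with tensions $\mu_i>0$ and worldsheets $\mathcal{W}_i$ to the action
\begin{align}
\label{eq:action}
S &= \frac{1}{16\pi G}\int \dd^4x\sqrt{-g}\,\Big[R+G_{\mu\nu}F(\Box)R^{\mu\nu}+\mathcal{G}\Big]-\sum_i\mu_i\,\text{Area}(\mathcal{W}_i) \, , \\
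\mathcal{G} &= R_{\mu\nu\rho\lambda}\tilde F(\Box)R^{\mu\nu\rho\lambda}-4R_{\mu\nu}\tilde F(\Box)R^{\mu\nu}+R\tilde F(\Box)R \, , \qquad F(\Box)=\frac{e^{-\Box\ell^2}-1}{\Box} \, . \nonumber
\end{align}
The power series $\tilde F$ is arbitrary and drops out of the linearized equations. Up to cubic curvature terms, this is the general action \cite{BGKM} with the linearized equations used in Ref.~\cite{Boos}. We consider the metrics
\begin{align}
\label{eq:product}
\dd s^2=-\dd t^2+\dd z^2+\sigma_{ab}(x)\,\dd x^a\dd x^b \, ,
\end{align}
where $(\Sigma,\sigma)$ is a surface with Gauss curvature $K$ and Laplacian $\lap$. No symmetry of $\Sigma$ is assumed. The strings sit at points $p_i\in\Sigma$. Their worldsheets are totally geodesic, so the Nambu--Goto equations hold. We write
\begin{align}
\alpha_i=4G\mu_i \, , \qquad \mu=\sum_i\mu_i \, , \qquad \alpha=4G\mu \, .
\end{align}
Integrals over subsets of $\Sigma$ use the area element of $\sigma$ unless stated otherwise.

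\subsection{Exact reduction of the field equations}

Expand the form factors in powers of $\Box$. Each term is a local covariant Lagrangian, so on \eqref{eq:product} its Euler--Lagrange tensor is invariant under the Poincar\'e group of the $tz$-plane. It therefore has no mixed components, its $tz$-block is a multiple of $-\dd t^2+\dd z^2$, and it is independent of $t$ and $z$. Hence \emph{all} field equations follow from varying the action per unit $tz$-area within the family
\begin{align}
\dd s^2=e^{2\omega(x)}\left(-\dd t^2+\dd z^2\right)+\sigma_{ab}\,\dd x^a\dd x^b
\end{align}
at $\omega=0$, with variations of compact support in $\Sigma$. It suffices to work to first order in $\omega$ and exactly in $\sigma$. To this order
\begin{align}
R_{abcd}=K(\sigma_{ac}\sigma_{bd}-\sigma_{ad}\sigma_{bc}) \, , \quad R_{ab}=K\sigma_{ab}-2\nabla_a\nabla_b\omega \, , \quad R=2K-4\lap\omega \, ,
\end{align}
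and every curvature component with a $t$ or $z$ index is $\mathcal{O}(\omega)$.

In an orthonormal frame, the connection along $t$ and $z$ is $\mathcal{O}(\omega)$. On tensors independent of $t$ and $z$ its action on the indices enters $\Box$ only quadratically. Thus $\Box=\lap+2\nabla^a\omega\nabla_a+\mathcal{O}(\omega^2)$, and to first order $\Box$ does not mix transverse components with the others. Let
\begin{align}
X_n=K\left(\lap+2\nabla^a\omega\nabla_a\right)^nK \, , \qquad Y_n=K\lap^{n+1}\omega+(\lap\omega)\lap^nK \, .
\end{align}
Up to $\mathcal{O}(\omega^2)$ we then have
\begin{align}
R_{\mu\nu\rho\lambda}\Box^nR^{\mu\nu\rho\lambda}=4X_n \, , \quad R_{\mu\nu}\Box^nR^{\mu\nu}=2X_n-2Y_n \, , \quad R\,\Box^nR=4X_n-8Y_n \, .
\end{align}
So $\mathcal{G}$ vanishes to this order, and $G_{\mu\nu}\Box^nR^{\mu\nu}=2Y_n$. The terms $X_n$, which contain the variation of $\Box$, cancel for every $n$. (For the local Gauss--Bonnet term such a cancellation is familiar from codimension-two branes \cite{CIKL}.) At $\omega=0$ only $\int 2K$ is left of the gravitational action, and this is topological. The transverse field equations therefore hold identically. After integrating by parts, the term linear in $\omega$ is
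\begin{align}
\frac{1}{4\pi G}\int_\Sigma\omega\left[1+\lap F(\lap)\right]K-2\sum_i\mu_i\,\omega(p_i) \, .
\end{align}
The complete field equations are thus equivalent to
\begin{align}
\label{eq:reduced}
e^{-\lap\ell^2}K=2\pi\sum_i\alpha_i\,\delta_{p_i} \, ,
\end{align}
where $\delta_p$ is the covariant delta function. This equation is non-linear, because $\lap$ is the Laplacian of the unknown metric.

\subsection{Curvature as a heat kernel}

On a complete surface $\lap$ is self-adjoint, and $e^{-\lap\ell^2}$ is the inverse of the heat operator $e^{\lap\ell^2}$. If $H_\sigma(s;x,p)$ denotes the heat kernel, then \eqref{eq:reduced} reads
\begin{align}
\label{eq:main}
K=q(\ell^2) \, , \qquad q(s)=2\pi\sum_i\alpha_i\,H_\sigma(s;\,\cdot\,,p_i) \, .
\end{align}
By a \emph{solution} we mean a smooth, connected, complete and non-compact surface that satisfies \eqref{eq:main}. The spacetime \eqref{eq:product} is then smooth and geodesically complete.

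Such a surface also satisfies the field equations as a series in derivatives. Truncating the form factors at a finite order replaces $e^{-\lap\ell^2}$ in \eqref{eq:reduced} by a Taylor polynomial $a_n(\lap)$. On the spectrum $\lambda\geq0$ of $-\lap$, the functions $a_n(-\lambda)e^{-\lambda\ell^2}$ lie in $[0,1]$ and tend to $1$. For a test function $h$ it follows that $a_n(\lap)e^{\lap\ell^2}h\to h$ in the graph norm of $\lap$, and hence pointwise. Therefore $\int h\,a_n(\lap)K\to2\pi\sum_i\alpha_ih(p_i)$: the series converges to the string source in the sense of distributions.

For $\ell=0$ one has the multi-cone metrics $e^{2u_0}\dd x^2$ of General Relativity \cite{DJH,Letelier}, where $\dd x^2$ is the Euclidean metric of $\mathbb{R}^2$ and, in any fixed unit of length,
\begin{align}
u_0(x)=-\sum_i\alpha_i\ln|x-x_i| \, .
\end{align}
We can now state our result.

\begin{theorem}
\leavevmode
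\begin{enumerate}
\item[(i)] Every solution has $\alpha\leq1$, total curvature $\int_\Sigma K=8\pi G\mu$, and
\begin{align}
\label{eq:bound}
0<K\leq\frac{\alpha}{2-\alpha}\,\frac{1}{\ell^2}\leq\frac{1}{\ell^2} \, .
\end{align}
\item[(ii)] Let $\alpha<1$. For any points $x_1,\dots,x_N$ there is exactly one solution $\sigma=e^{2u}\dd x^2$ with strings at these points and with $u-u_0\to0$ at infinity. Every solution is isometric to one of these. At proper distance $d\geq\ell$ from the nearest string, $0<u_0-u\leq Ce^{-d^2/5\ell^2}$ for some constant $C$.
\item[(iii)] For one string with $\alpha<1$ the solution is unique up to isometry and is rotationally symmetric. Its angle deficit at proper radius $r$ increases strictly from $0$ to $8\pi G\mu$, and
\begin{align}
\label{eq:deficit-bound}
\delta\varphi_\mathrm{lin}(r)\leq\delta\varphi(r)\leq\delta\varphi_\mathrm{lin}(r)+2\pi\alpha^2 \, .
\end{align}
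\item[(iv)] For one string with $\alpha=1$ there is a solution. It is asymptotic to a cylinder whose radius lies between $2\ell/\sqrt{\pi}$ and $\sqrt{\pi}\,\ell$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section and Sections \ref{sec:curv}--\ref{sec:deficit}. From now on we use units in which $\ell=1$.

\subsection{The cone behind each solution}
\label{sec:cone}

Take any solution. The heat kernel is positive, so $K>0$. A complete non-compact surface of positive curvature is diffeomorphic to the plane \cite{CV} and conformally equivalent to it \cite{BF}. Thus $\sigma=e^{2u}\dd x^2$ and $K=-e^{-2u}\lap_0u$, with $\lap_0$ the flat Laplacian. Let $x_i$ be the coordinates of $p_i$.

On a complete surface with $K\geq0$ the heat kernel has unit integral and obeys \cite{LY}
\begin{align}
\label{eq:LY}
H_\sigma(s;x,p)\leq\frac{C}{|B_p(\sqrt s)|}\,e^{-d(x,p)^2/5s} \, ,
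\end{align}
where $C$ is universal and $|B_p(r)|$ is the area of a geodesic disc. The first fact gives $\int K=2\pi\alpha=8\pi G\mu$. Volume comparison gives $|B_p(\sqrt s)|\geq s|B_p(1)|$ for $s\leq1$. Hence
\begin{align}
\label{eq:w}
w=\int_0^1q(s)\,\dd s \qquad\text{satisfies}\qquad 0<w\leq Ce^{-d^2/5}\quad\text{for } d\geq1 \, .
\end{align}
The heat equation implies $\lap w=K-2\pi\sum_i\alpha_i\delta_{p_i}$. So $u+w-u_0$ is harmonic on the plane, and equals $\text{Re}\,\Phi$ for an entire function $\Phi$.

Outside a large disc we have $u_0\leq0$, so $e^u\leq|e^\Phi|$. The flat metric $|e^\Phi|^2\dd x^2$ is therefore complete. A primitive of $e^\Phi$ is a local isometry from this metric to the Euclidean plane. It is thus a covering map, hence bijective, hence affine. It follows that $\Phi$ is constant and
\begin{align}
\label{eq:cone}
u=u_0-w+\text{const} \, .
\end{align}
At infinity $e^u$ is asymptotic to a multiple of $|x|^{-\alpha}$. Completeness forces $\alpha\leq1$, and the area of $\Sigma$ is infinite. For $\alpha<1$ a dilation of the coordinates removes the constant. This proves the last two statements of (ii), and all of (i) except the upper bound on $K$.

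\section{How large can the curvature become?}
\label{sec:curv}

Curvature confines the heat flow, and a confined heat flow produces more curvature through \eqref{eq:main}. To control this feedback we measure concentration as a function of area. Throughout this section $(\Sigma,\sigma)$ is a solution.

\subsection{A comparison principle}

Let $h\geq0$ be continuous and tend to zero at infinity. Its decreasing rearrangement $h^*(A)$, $A\geq0$, is the non-increasing function whose superlevel sets have the same measure as those of $h$. One has
\begin{align}
\int_0^Ah^*=\sup_{|\Omega|=A}\int_\Omega h \, .
\end{align}
If $h>0$, the supremum is attained on a bounded set $\Omega_A$ lying between $\{h>h^*(A)\}$ and $\{h\geq h^*(A)\}$. Define
\begin{align}
\label{eq:profile}
M(A,s)=\int_0^Aq(s)^* \, , \qquad \psi(A)=1-\frac{M(A,1)}{2\pi} \, , \qquad I(A)=4\pi\int_0^A\psi \, .
\end{align}
Since $0\leq M<2\pi\alpha$, we have $1-\alpha<\psi\leq1$. The function $I$ is increasing and concave, with $I(0)=0$.

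Topping's inequality \cite{Topping} states that a topological disc of area $A$ and perimeter $L$ satisfies $4\pi A\leq L^2+2\int_0^A(A-y)K^*(y)\,\dd y$, where $K$ is rearranged over the disc. Since $K=q(1)$, this gives
\begin{align}
\label{eq:iso}
|\partial\Omega|^2\geq I(|\Omega|)
\end{align}
for discs. The same holds for every bounded smooth open set: fill the holes of each component, and use that $I$ is increasing and subadditive.

Now let $h>0$ be smooth and tend to zero at infinity. We claim that $h^*$ is locally Lipschitz for $A>0$, and that its lower right derivative satisfies
\begin{align}
\label{eq:flux}
I(A)\,D_+h^*(A)\geq\int_{\Omega_A}\lap h \, .
\end{align}
To see this, put $J(\lambda)=-\int_{\{h>\lambda\}}\lap h$. Since $\lap h=0$ almost everywhere on each level set, $J$ is continuous for $\lambda>0$, and the right-hand side of \eqref{eq:flux} equals $-J(h^*(A))$. At regular values, $J(\lambda)$ is the integral of $|\nabla h|$ along $\{h=\lambda\}$.

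Take $0<A_1<A_2$ and $\lambda_j=h^*(A_j)$. The set $\{\lambda_2<h<\lambda_1\}$ has area at most $A_2-A_1$. By \eqref{eq:iso}, almost all of its level curves have length at least $\sqrt{I(A_1)}$. The coarea formula and the Cauchy--Schwarz inequality give
\begin{align}
(\lambda_1-\lambda_2)^2I(A_1)\leq(A_2-A_1)\int_{\lambda_2}^{\lambda_1}J(\lambda)\,\dd\lambda \, .
\end{align}
This is a local Lipschitz bound, and the limit $A_2\downarrow A_1$ yields \eqref{eq:flux}.

We now prove the form of parabolic symmetrization \cite{Talenti,Bandle} that we need. Here $\partial_s^-$ denotes the lower limit of backward difference quotients.

\begin{lemma}
Let $h(s)$ be continuous in $L^1(\Sigma)$ for $0\leq s\leq1$. For $s>0$ let $h$ be smooth, positive, and vanishing at spatial infinity, with $\int_\Omega(\partial_s-\lap)h\leq m(A,s)$ for all bounded sets $\Omega$ of area $A$. Put $k(A,s)=\int_0^Ah(s)^*$. Let $\bar k\geq0$ be lower semicontinuous, with $\bar k\geq k$ at $s=0$. Suppose that wherever $\bar k<k$, the function $\bar k$ is $C^2$ in $A$ and
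\begin{align}
\label{eq:super}
\partial_s^-\bar k\geq I\,\partial_A^2\bar k+m \, .
\end{align}
Then $k\leq\bar k$ everywhere.
\end{lemma}

\begin{proof}
Suppose not. The function $k$ is bounded and continuous. So for small $\epsilon>0$ the function $k-\bar k-\epsilon(A+s)$ has a positive maximum, at a point with $A>0$ and $s>0$. Maximality in $A$ gives $\partial_A^2\bar k\geq D_+h^*$ there, and \eqref{eq:flux} then gives $I\partial_A^2\bar k\geq\int_{\Omega_A}\lap h$. Keep $\Omega_A$ fixed. We have $k(A,s')\geq\int_{\Omega_A}h(s')$ for $s'<s$, with equality at $s'=s$. Maximality in $s$ therefore gives $\partial_s^-\bar k+\epsilon\leq\int_{\Omega_A}\partial_sh$. Subtracting the two inequalities contradicts \eqref{eq:super}.
\end{proof}

\subsection{A limiting curvature}

Let $\kappa=\max K$, which exists by \eqref{eq:LY}. Then $M(A,1)\leq\kappa A$, so $I(A)\geq4\pi A-\kappa A^2$. Consider
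\begin{align}
\bar k(A,s)=2\pi\alpha\left[1-(1-\zeta)_+^n\right] , \qquad \zeta=\frac{\kappa A}{4\pi s} \, , \qquad n=1+\frac1\kappa \, ,
\end{align}
with $\bar k(A,0)=2\pi\alpha$ for $A>0$ and $\bar k(0,0)=0$. For $\zeta<1$ and $s\leq1$ we have $I\geq4\pi A(1-\zeta)$, and hence
\begin{align}
I\,\partial_A^2\bar k\leq-2\pi\alpha\,n(n-1)(1-\zeta)^{n-1}\frac{4\pi\zeta^2}{A}=-2\pi\alpha\,n(1-\zeta)^{n-1}\frac{\zeta}{s}=\partial_s\bar k \, .
\end{align}
For $\zeta\geq1$ the function $\bar k$ equals the total mass $2\pi\alpha$ of $q$. The lemma applies to $h(s)=q(s+\epsilon)$ with $m=0$ and any $\epsilon>0$, and gives $M(A,1+\epsilon)\leq\bar k(A,1)$. Divide by $A$, let $A\to0$, and then let $\epsilon\to0$. The result is
\begin{align}
\kappa=\max q(1)\leq\frac{\alpha}{2}(1+\kappa) \, ,
\end{align}
which is \eqref{eq:bound}. This completes (i). The bound is sharp to leading order in $\alpha$, since the linearized string has central curvature $\alpha/2$.

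\section{One smooth geometry for every cone}
\label{sec:exist}

Let $\alpha<1$ and fix the points $x_i$. Equation \eqref{eq:cone} can be read as
\begin{align}
u=e^{\lap_u}u_0 \, , \qquad \lap_u=e^{-2u}\lap_0 \, .
\end{align}
In words, the conformal factor is that of General Relativity, smeared with the heat kernel of the metric it defines. We make this map precise and count its fixed points.

\subsection{The smearing map}

Choose the origin so that $\sum_i\alpha_ix_i=0$, and put
\begin{align}
v_b=-\frac\alpha2\ln\left(b+|x|^2\right) , \qquad v=v_1 \, , \qquad \chi=u_0-v \, .
\end{align}
The function $\chi$ has logarithmic singularities, is bounded below, and is $\mathcal{O}(|x|^{-2})$ at infinity. Both $\chi$ and $\lap_vv$ lie in $\cH=L^2(e^{2v}\dd^2x)$. Let $\cD\subset\cH$ be the domain of $\lap_v$, with the graph norm. Let $C_0$ be the space of continuous functions vanishing at infinity.

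The metric $e^{2v}\dd x^2$ is complete and has bounded geometry. Hence $C_c^\infty$ is dense in $\cD$. Local elliptic and Sobolev estimates in two dimensions show that $\cD\subset C_0$, that bounded subsets of $\cD$ are locally bounded in a H\"older norm, and that $\|f\|_\infty^2\leq C\|f\|_\cH\|f\|_\cD$.

Let $u=v+\phi$ with $\phi$ bounded and continuous. The operator $\lap_u=e^{-2\phi}\lap_v$ has domain $\cD$ and is self-adjoint for the measure $e^{2u}\dd^2x$. Its semigroup $P_s=e^{s\lap_u}$ preserves positivity and does not increase the supremum norm. The spectral theorem gives $\|P_sf\|_\cD\leq Cs^{-1}\|f\|_\cH$ for $s\leq1$. Interpolation and duality then give
\begin{align}
\label{eq:ultra}
\|P_sf\|_\infty\leq Cs^{-1/2}\|f\|_\cH \, , \qquad \|q(s)\|_\cH\leq Cs^{-1/2} \, ,
\end{align}
where $q$ is defined by \eqref{eq:main} for the metric $e^{2u}\dd x^2$. The constants are uniform on bounded sets of $\phi$. Define
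\begin{align}
V(s)=v+P_s\chi+\int_0^sP_{s'}\lap_uv\,\dd s' \, , \qquad \cT(\phi)=V(1)-v \, .
\end{align}
Then $\partial_sV=\lap_uV$ and $V(0)=u_0$, and $\cT$ maps bounded sets to bounded subsets of $\cD$. For $f\in\cH$ and $h=P_sf$ we find
\begin{align}
\int f\,\partial_sV\,e^{2u}\dd^2x=\int\left(\chi\lap_0h+h\lap_0v\right)\dd^2x=-2\pi\sum_i\alpha_ih(x_i) \, .
\end{align}
The last step is the identity $\lap_0u_0=-2\pi\sum_i\alpha_i\delta(x-x_i)$, extended from $C_c^\infty$ to $\cD$ by density. Therefore
\begin{align}
\label{eq:V}
\partial_sV=-q \, , \qquad V(1)=u_0-\int_0^1q(s)\,\dd s\leq u_0 \, .
\end{align}

By \eqref{eq:cone}, every solution with $u-u_0\to0$ gives a fixed point $\phi\in C_0$ of $\cT$. Conversely, a fixed point satisfies $-\lap_uu=q(1)$, which is \eqref{eq:main}. Its metric is complete because $\phi$ is bounded. It is also smooth. Indeed $u$ is H\"older continuous, and $f_j=\lap_u^jq(1)$ lies in $\cD$ for every $j$. Schauder estimates for the equations $\lap_0f_j=e^{2u}f_{j+1}$ and $\lap_0u=-e^{2u}f_0$ raise the regularity of $u$ and of all the $f_j$ indefinitely.

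Next compare $u$ with $\tilde u=u+\xi$, marking the objects that belong to $\tilde u$ by a tilde. We have $(\partial_s-\lap_{\tilde u})(\tilde V-V)=(1-e^{-2\xi})q$, so Duhamel's formula gives
\begin{align}
\label{eq:duhamel}
\cT(\phi+\xi)-\cT(\phi)=\int_0^1\tilde P_{1-s}\left[\left(1-e^{-2\xi}\right)q(s)\right]\dd s \, .
\end{align}
This identity has three consequences.

First, $\cT$ preserves order. By \eqref{eq:ultra} it is also locally Lipschitz in the supremum norm, since $(1-s)^{-1/2}s^{-1/2}$ is integrable.

Second, $\cT:C_0\to C_0$ is compact. For $\|\phi\|_\infty\leq c$, the functions $\cT(\phi)$ are locally equicontinuous and lie between $\cT(-c)$ and $\cT(c)$, both of which belong to $C_0$.

Third, $\cT$ is Fr\'echet differentiable, with derivative
\begin{align}
\label{eq:L}
\cL\xi=2\int_0^1P_{1-s}\left[\xi\,q(s)\right]\dd s \, .
\end{align}
Indeed, $\lap_{\tilde u}-\lap_u=(e^{-2\xi}-1)\lap_u$ has relative bound $\mathcal{O}(\|\xi\|_\infty)$. The Cauchy integral for the semigroup then shows that, for each $s>0$, $\tilde P_s\to P_s$ in the operator norm from $\cH$ to $\cD$ as $\|\xi\|_\infty\to0$. Dominated convergence in \eqref{eq:duhamel}, using \eqref{eq:ultra}, gives \eqref{eq:L}.

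\subsection{Existence}

We show that all $\phi\in C_0$ with $\phi=\theta\cT(\phi)$ for some $\theta\in[0,1]$ obey a common bound. For such a function, $u=(1-\theta)v+\theta V(1)$. Both comparisons below follow from Duhamel's formula and the positivity of $P_s$.

For the upper bound, let $\Lambda=\max u$. The linearized solution of Refs.~\cite{BFZ,Boos} serves as a barrier:
\begin{align}
U(s)=u_0-\frac12\sum_i\alpha_i\,E_1\!\left(\frac{e^{2\Lambda}|x-x_i|^2}{4s}\right) ,
\end{align}
where $E_1$ is the exponential integral. It satisfies $U(0)=u_0$ and $\partial_sU=e^{-2\Lambda}\lap_0U\leq0$. Hence $(\partial_s-\lap_u)U=(e^{-2\Lambda}-e^{-2u})\lap_0U\geq0$, and so $V\leq U$. Using $E_1(y)\geq-\gamma-\ln y$, with Euler's constant $\gamma$, we get
\begin{align}
V(1)\leq\alpha\left(\Lambda+\tfrac\gamma2-\ln2\right)\leq\alpha\Lambda \, .
\end{align}
Since $v\leq0$, it follows that $\Lambda\leq\theta\alpha\Lambda$, and therefore $\Lambda\leq0$. Together with \eqref{eq:V} this gives $\phi\leq\min(-v,\chi_+)$, and the right-hand side is a fixed bounded function.

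For the lower bound, fix $c_0>0$ with $\chi\geq-c_0$. Let $B\geq1$ be the least number such that $u\geq v_B-c_0$ everywhere. It exists because $\phi$ vanishes at infinity. Put $b(s)=1+4e^{2c_0}B^\alpha s$, and suppose that $b(1)<B$. For $b\leq B$ we have
\begin{align}
\frac{4b\,e^{-2u}}{b+|x|^2}\leq4e^{2c_0}B^\alpha\,\frac{(1+|x|^2/B)^\alpha}{1+|x|^2/b}\leq\frac{\dd b}{\dd s} \, .
\end{align}
Since $\lap_0v_b=-2\alpha b/(b+|x|^2)^2$, this says that $(\partial_s-\lap_u)v_{b(s)}\leq0$. Therefore $V(s)-v_{b(s)}\geq P_s\chi\geq-c_0$. As $v\geq v_{b(1)}$, we obtain $u\geq v_{b(1)}-c_0$, which contradicts the minimality of $B$. Hence $B\leq1+4e^{2c_0}B^\alpha$. Because $\alpha<1$, this bounds $B$, and then $\phi\geq-c_0-\frac\alpha2\ln B$.

By homotopy invariance \cite{LS}, the Leray--Schauder degree of $\text{id}-\cT$ on a large ball in $C_0$ equals $1$. In particular, a solution exists.

\subsection{Uniqueness}

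Take any fixed point. Its metric is a solution, so Section \ref{sec:curv} applies. Define on $C_0$ the norm
\begin{align}
\|\xi\|_*=\sup_{A>0}\ \frac{\int_0^A|\xi|^*}{\int_0^A\psi} \, , \qquad \|\xi\|_\infty\leq\|\xi\|_*\leq\frac{\|\xi\|_\infty}{1-\alpha} \, .
\end{align}
We claim that
\begin{align}
\label{eq:contract}
\|\cL\xi\|_*\leq\alpha\,\|\xi\|_* \, .
\end{align}
Since $|\cL\xi|\leq\cL|\xi|$ and $\cL$ is bounded, it suffices to treat $0\leq\xi\in C_c^\infty$ with $\|\xi\|_*=1$. Let
\begin{align}
h(s)=2\int_0^sP_{s-s'}\left[\xi\,q(s')\right]\dd s' \, .
\end{align}
Then $(\partial_s-\lap)h=2\xi q$ and $h(1)=\cL\xi$. For $s>0$ the function $h$ is smooth, and $0<h(s)\leq2s\|\xi\|_\infty q(s)$. For $|\Omega|=A$, the Hardy--Littlewood inequality gives
\begin{align}
\int_\Omega2\xi q\leq2\int_0^A\xi^*q^*\leq2\int_0^A\psi\,q^*=:m(A,s) \, .
\end{align}
The second step follows by integration by parts, since $q^*$ decreases and $\int_0^y\xi^*\leq\int_0^y\psi$ for all $y$.

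The solution itself supplies a barrier. For $s>0$ put
\begin{align}
\bar k(A,s)=\int_0^A\left(\alpha-\frac{M(y,s)}{2\pi}\right)\dd y\geq0 \, , \qquad\text{so that}\qquad \partial_A^2\bar k=-\frac{q^*}{2\pi} \, ,
\end{align}
and set $\bar k(A,0)=0$. Let $\Omega_y$ be the maximizing sets of $q(s)$. For $y\leq A$ they lie in one compact set, and $M(y,s')\geq\int_{\Omega_y}q(s')$ with equality at $s'=s$. Using the heat equation, then \eqref{eq:flux}, and then an integration by parts with $I(0)=0$ and $I'=4\pi\psi$, we find
\begin{align}
\partial_s^-\bar k\geq-\frac1{2\pi}\int_0^A\dd y\int_{\Omega_y}\lap q\ \geq\ -\frac1{2\pi}\int_0^AI\,\partial_yq^*\,\dd y\ =\ I\,\partial_A^2\bar k+m \, .
\end{align}
The comparison lemma applies. Since $\psi\leq1$, it gives
\begin{align}
\int_0^A(\cL\xi)^*\leq\bar k(A,1)=\int_0^A\left[\psi-(1-\alpha)\right]\leq\alpha\int_0^A\psi \, .
\end{align}
This proves \eqref{eq:contract}.

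We now use the index formula for compact maps \cite{LS,KZ}. If $1$ is not an eigenvalue of the derivative at a fixed point, then that point is isolated and has index $(-1)^\beta$, where $\beta$ is the total algebraic multiplicity of the real eigenvalues above $1$. By \eqref{eq:contract} the spectral radius of $\cL$ is at most $\alpha<1$. So every fixed point is isolated and has index $+1$. The fixed points form a compact set, hence a finite one, and their indices add up to the degree, which is $1$. There is exactly one fixed point, and (ii) is proved.

\section{The exact angle deficit}
\label{sec:deficit}

Consider one string at the origin with $\alpha<1$. By (ii) the solution is unique up to isometry. Rotations preserve $u_0$, so they preserve $u$. We may therefore write $\sigma=\dd r^2+f(r)^2\dd\varphi^2$. Let $\Theta(r,s)$ be the integral of $H_\sigma(s;\,\cdot\,,0)$ outside the proper radius $r$. Integrating $f''=-Kf$ gives $f'=1-\alpha+\alpha\,\Theta(r,1)$. The angle deficit, defined as in Ref.~\cite{Boos} by the ratio of circumference to proper radius, is then
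\begin{align}
\label{eq:deficit}
\delta\varphi(r)=2\pi-\frac{2\pi f(r)}{r}=8\pi G\mu\left[1-\frac1r\int_0^r\Theta(r',1)\,\dd r'\right] .
\end{align}
Since $\Theta$ decreases strictly from $1$ to $0$, the deficit increases strictly from $0$ to $8\pi G\mu$. Inserting the flat-space value $\Theta=e^{-r^2/4}$ reproduces \eqref{eq:lin}.

\subsection{Comparison with the linearized string}

We use a comparison of the Cheeger--Yau type \cite{CY}. The heat equation implies
\begin{align}
\mathcal{P}\Theta=0 \, , \qquad \mathcal{P}=\partial_s-\partial_r^2+\frac{f'}{f}\partial_r \, , \qquad \frac{1-\alpha}{r}\leq\frac{f'}{f}\leq\frac1r \, .
\end{align}
The bounds on $f'/f$ hold because $f$ is concave, $f(0)=0$, and $1-\alpha\leq f'\leq1$. Let $Q_\nu=\Gamma(\nu,r^2/4s)/\Gamma(\nu)$ be the regularized upper incomplete gamma function. It decreases in $r$ and satisfies
\begin{align}
\mathcal{P}Q_\nu=\left(\frac{f'}{f}-\frac{2\nu-1}{r}\right)\partial_rQ_\nu \, .
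\end{align}
Thus $Q_1$ is a supersolution and $Q_{1-\alpha/2}$ is a subsolution. Like $\Theta$, both equal $1$ at $r=0$, vanish as $r\to\infty$, and vanish as $s\to0$ for $r>0$. Apply the maximum principle to each pair, advancing the function to be shown larger by $\epsilon$ in $s$ to deal with the corner $r=s=0$. Letting $\epsilon\to0$ gives
\begin{align}
\label{eq:tail}
\frac{\Gamma(1-\alpha/2,\,r^2/4s)}{\Gamma(1-\alpha/2)}\leq\Theta(r,s)\leq e^{-r^2/4s} \, .
\end{align}
The upper bound and \eqref{eq:deficit} give $\delta\varphi\geq\delta\varphi_\text{lin}$.

For the other direction, note that $\partial_\nu Q_\nu$ is the covariance of an indicator function with $\ln Y$, where $Y$ is gamma-distributed with shape $\nu$. The variance of $\ln Y$ is $(\ln\Gamma)''(\nu)\leq\pi^2/2$ for $\nu\geq\frac12$. Hence $|\partial_\nu Q_\nu|\leq\pi/\sqrt8<2$, and the two bounds in \eqref{eq:tail} differ by at most $\alpha$. This proves \eqref{eq:deficit-bound} and completes (iii).

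Taking $r\to0$ in the upper bound of \eqref{eq:tail} shows that $H_\sigma(1;0,0)\geq1/4\pi$. With \eqref{eq:bound}, and with units restored, the central curvature therefore satisfies
\begin{align}
\frac{2G\mu}{\ell^2}\leq K(0)\leq\frac{2G\mu}{(1-2G\mu)\,\ell^2} \, .
\end{align}

\subsection{What happens at the critical tension?}

Let $\alpha\uparrow1$ along the single-string solutions. Dilate the coordinates so that $u(0)=0$, and write $\rho=|x|$. The function $-\rho\,\partial_\rho u$ equals the enclosed curvature divided by $2\pi$. It is non-negative, so $u\leq0$, and then $K\leq1$ gives
\begin{align}
0\leq-\rho\,\partial_\rho u\leq\min\left(1,\rho^2/2\right) .
\end{align}
So $u$ is locally bounded in $C^1$, and $e^u\geq c/(1+\rho)$ for some $c>0$, uniformly in $\alpha$. By \eqref{eq:LY}, $q$ is uniformly bounded for $s$ bounded away from zero. Interior Schauder estimates for $\partial_sq=e^{-2u}\lap_0q$ and $\lap_0u=-e^{2u}q(1)$, applied in turn, bound all derivatives locally.

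A subsequence thus converges smoothly on compact sets to a complete metric with $K\geq0$, and to a non-negative solution $q$ of its heat equation with $K=q(1)$. The upper bound in \eqref{eq:tail} is uniform in $\alpha$. It shows that the limit $q/2\pi$ has unit mass and tends to $\delta_0$ as $s\to0$. Such a solution dominates the heat kernel, which is the minimal one. Both have unit mass, so they coincide. The limiting surface therefore solves \eqref{eq:main} with $\alpha=1$.

In the limit $f'=\Theta(r,1)$, and \eqref{eq:tail} becomes $\text{erfc}(r/2)\leq f'\leq e^{-r^2/4}$. Integrating and restoring units,
\begin{align}
\frac{2\ell}{\sqrt\pi}\leq f(\infty)\leq\sqrt\pi\,\ell \, .
\end{align}
This proves (iv). In General Relativity the critical string gives a cylinder of arbitrary radius with the source at infinite distance. Here the cylinder is closed by a smooth cap that contains the string.

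\section{Discussion and conclusions}

We have shown that the smoothing of a static cosmic string found in Refs.~\cite{BFZ,Boos} survives in the full non-linear theory. Four properties emerge: (a) below the critical tension, smooth solutions correspond one-to-one to the multi-cones of General Relativity, so parallel strings exert no static force on each other even when their cores overlap; (b) the asymptotic deficit $8\pi G\mu$ receives no correction; (c) the Ricci scalar $2K$ and the Kretschmann scalar $4K^2$ are at most $2/\ell^2$ and $4/\ell^4$; and (d) open solutions exist for a single string precisely when $4G\mu\leq1$.

Reference \cite{Boos} observes that the linearized theory is equivalent to General Relativity with a smeared source, and does not expect this to persist beyond linear order. For parallel strings a version of the equivalence does persist, provided the smearing uses the heat kernel of the curved surface. In this respect the problem resembles that of self-gravitating critical vortices \cite{CG}, whose energy density also depends on the metric it produces.

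The scope of these results should be kept in mind. The classification concerns product metrics \eqref{eq:product} with an open transverse surface, and interprets the form factor through the heat operator. It does not cover warped or compact geometries, or uniqueness at $4G\mu=1$. Cubic curvature terms in the action would in general modify \eqref{eq:reduced}. We have not studied dynamical stability. Finally, rotation breaks the boost symmetry on which our reduction rests, so we have not extended the gravitomagnetic results of Ref.~\cite{Boos} beyond linear order. The backgrounds constructed here are a natural starting point for that problem.

\end{document}
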